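\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\check Q}
\newcommand{\rh}{\check\rho}
\newcommand{\ac}{A_\circ}
\newcommand{\ch}{\mathcal C}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\LS}{\overleftarrow S}
\newcommand{\RS}{\overrightarrow S}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}

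\begin{document}

\title{On the zeta map in types $B$, $C$ and $D$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a root system of type $B_n$, $C_n$ or $D_n$. Sulzgruber and Thiel defined a map on labelled lattice paths in each of these types, and proved that it is a bijection that agrees with the uniform zeta map from the finite torus to the non-nesting parking functions of $\Phi$.

We give a short proof of their theorem that covers the three types at once. The area vector of a path provides an explicit point of the corresponding Shi alcove. Sorting the coordinates of this point gives the diagonal reading word, and merging them with their translates by one gives the ballot path.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parking functions and the zeta map}
The zeta map of Haglund and Loehr \cite{HL05} turns vertically labelled Dyck paths into diagonally labelled ones, and thereby links two formulas for the Hilbert series of the diagonal harmonics. Thiel \cite{Thi16} extended it to every irreducible crystallographic root system $\Phi$. His \emph{uniform zeta map} $\zeta$ is a bijection from the finite torus $\Q/(h+1)\Q$ to the set $\Park(\Phi)$ of non-nesting parking functions of Armstrong, Reiner and Rhoades \cite{ARR15}. It is defined by passing through the minimal alcoves of the Shi arrangement.

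\subsection{The classical types}
For $X\in\{B,C,D\}$, Sulzgruber and Thiel \cite{ST18} introduced a set $\Ver(X_n)$ of labelled lattice paths, a set $\Diag(X_n)$ of labelled ballot paths and a combinatorial map $\zeta_X$. Type $C$ appeared first in \cite{ST15}. Their main theorem states that the following is a commutative diagram of bijections.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\Ver(X_n)\arrow[r,"\zeta_X"]\arrow[d,"\psi"'] & \Diag(X_n)\arrow[d,"\varphi"]\\
\Q/(h+1)\Q\arrow[r,"\zeta"'] & \Park(\Phi)
\end{tikzcd}
\end{equation}
The heart of their proof is a matching between the rises of a path $\pi$ and the valleys of $\zeta_X(\pi)$. To establish it they locate each valley inside, or between, the segments that make up $\zeta_X(\pi)$, and compute its labels. This takes one case analysis in type $C$ and a much longer one in type $D$, to which type $B$ is then reduced.

The valleys are the minimal elements of an order filter in the root poset. We compute the whole filter instead, which is much easier. Let $\mu$ be the area vector of $\pi$, and put $z_j=p_j-\mu_j$, where $0<p_1<\dots<p_n<\frac12$. Up to the Weyl group, $z$ lies in the Shi alcove that belongs to $\pi$. On the real line write $N$ at each of the points $\pm z_j$, and $E$ one unit to the left of it. (Type $B$ has the additional point $0$.) Read from right to left, these letters begin with $\zeta_X(\pi)$. The order of an $E$ and an $N$ tells us whether a certain root exceeds $1$ on the alcove, so the filter is visible at once. The matching of rises and valleys becomes a corollary.

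Apart from textbook facts on root systems we import only Theorems~\ref{thm:shi} and~\ref{thm:thiel}, which are the results needed to define $\zeta$. No result of \cite{ST15,ST18} is used.

Several ingredients are due to others. All path models and combinatorial maps below come from \cite{ST18}. So does the idea of sorting the numbers $|z_j|$, which occur there, rescaled, as the window of an affine permutation. The statements of Section~\ref{sec:defs} go back to Shi \cite{Shi87,Shi97}, Cellini and Papi \cite{CP02}, Sommers \cite{Som05}, Athanasiadis \cite{Ath05} and Thiel \cite{Thi16}. Merging a set of real numbers with its translate is the usual way to encode a unit interval order or a region of the Catalan arrangement. See Bernardi \cite{Ber18}, and for signed versions Micheli and Nguyen Dinh \cite{MN19} and Deshpande and Menon \cite{DM23}. In type $A$ the zeta map is known to be a sorting procedure \cite{ALW15} and to record the attack relations of a Dyck path \cite{HX17}. Its connection with unit interval orders was proved by G\'elinas, Segovia and Thomas \cite{GST22} and by Fang \cite{Fan22}. What we add is the observation that each $\zeta_X(\pi)$ is the merge word of a point of the Shi alcove, and the resulting proof.

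\subsection{Outline}
In Section~\ref{sec:defs} we recall the uniform zeta map and describe the Shi alcoves in two ways. Section~\ref{sec:BCD} fixes coordinates. In Section~\ref{sec:zeta} we identify $\Ver(X_n)$ and $\Diag(X_n)$ with the two descriptions, treat the area vector and the diagonal reading word, and prove the theorem together with its versions for unlabelled paths. Section~\ref{sec:end} comments on two open problems.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Root systems and alcoves}
We refer to \cite{Hum90} for background. Let $\Phi$ be an irreducible crystallographic root system with positive roots $\Phi^+$, simple roots $\Delta$, highest root $\tilde\alpha$, Coxeter number $h$, Weyl group $W$, coroot lattice $\Q$ and open dominant chamber $\ch$. The \emph{root poset} is the order on $\Phi^+$ whose covering relations consist in adding a simple root. For $x\in\ch$ the set
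\[
\Up(x)=\{\alpha\in\Phi^+:\sk{x,\alpha}>1\}
\]
is an order filter of this poset.

The hyperplanes $H_{\alpha,k}=\{x:\sk{x,\alpha}=k\}$, with $\alpha\in\Phi$ and $k\in\Z$, cut the space into open \emph{alcoves}. The group $W\ltimes\Q$ permutes them simply transitively. The fundamental alcove is $\ac=\{x\in\ch:\sk{x,\tilde\alpha}<1\}$. For a dominant alcove $U$ we write $\Up(U)$ for the common value of $\Up(x)$ at the points $x\in U$.

A \emph{floor} of an alcove $U$ is a wall of $U$ that misses the origin and separates it from $U$. A floor can be written in one way as $H_{\alpha,k}$ with $\alpha\in\Phi$ and $k\geq1$, and we call $k$ its \emph{level}. Put
\[
\Fl(U)=\{\alpha\in\Phi:H_{\alpha,1}\text{ is a floor of }U\}.
\]
The group $W$ preserves floors and their levels, so $\Fl(wU)=w\Fl(U)$. If $U$ is dominant, then $\Fl(U)\subseteq\Phi^+$.

\subsection{The Shi arrangement}
The \emph{Shi hyperplanes} are the $H_{\alpha,0}$ and $H_{\alpha,1}$ with $\alpha\in\Phi^+$. The components of their complement are the \emph{Shi regions}.

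\begin{theorem}[{\cite[Section~7]{Shi87}}]\label{thm:shi}
Each Shi region $R$ contains exactly one alcove $U$ with the following property: every hyperplane $H_{\alpha,k}$ that separates $U$ from $\ac$ separates all alcoves of $R$ from $\ac$.
\end{theorem}

These minimal alcoves are the \emph{Shi alcoves}.

\begin{lemma}\label{lem:floors}
An alcove $U$ is a Shi alcove if and only if all its floors have level one and $\Fl(U)\subseteq\Phi^+$. In particular, if $U\subseteq w\ch$ is a Shi alcove, then so is $w^{-1}U$.
\end{lemma}

\begin{proof}
The condition says that every floor is a Shi hyperplane. Crossing any other floor leads to an alcove of the same region which shows that $U$ is not minimal. Conversely, if $U$ is not the minimal alcove $U'$ of its region, then some wall $H$ of $U$ separates $U$ from $U'$. It is not a Shi hyperplane, so it misses the origin. By minimality $U'$ lies on the same side of $H$ as $\ac$. Hence $H$ is a floor of $U$.
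\end{proof}

\subsection{The uniform zeta map}
Define $\rh$ by $\sk{\rh,\alpha}=1$ for all $\alpha\in\Delta$, so that $\sk{\rh,\tilde\alpha}=h-1$. Then
\[
A_f=\rh+\ac=\{x:\sk{x,\alpha}>1\text{ for all }\alpha\in\Delta,\ \sk{x,\tilde\alpha}<h\}
\]
is an alcove, say $A_f=\widetilde w_f\ac$ with $\widetilde w_f\in W\ltimes\Q$. A \emph{non-nesting parking function} $[w,A]\in\Park(\Phi)$ consists of an antichain $A$ of the root poset and the coset $wW_A$, where $W_A\leq W$ is generated by the reflections in the roots of $A$.

\begin{theorem}[{\cite[Theorems~8.4, 12.6 and~15.2]{Thi16}}]\label{thm:thiel}
For a Shi alcove $U=\widetilde w\ac\subseteq w\ch$, where $\widetilde w\in W\ltimes\Q$ and $w\in W$, put
\[
\mathcal A(U)=-\widetilde w\widetilde w_f^{-1}\cdot0+(h+1)\Q,\qquad
\Theta^{-1}(U)=[w,\Fl(w^{-1}U)].
\]
Then $\mathcal A$ and $\Theta^{-1}$ are bijections from the Shi alcoves to $\Q/(h+1)\Q$ and to $\Park(\Phi)$ respectively.
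\end{theorem}

The \emph{uniform zeta map} is $\zeta=\Theta^{-1}\circ\mathcal A^{-1}$. We describe the Shi alcoves once for each of its two factors. For $\lambda\in\Q$ put
\[
m_\alpha(\lambda)=\sk{\lambda,\alpha}\quad(\alpha\in\Delta),\qquad
m_{-\tilde\alpha}(\lambda)=h+1-\sk{\lambda,\tilde\alpha}.
\]
Let $\Lambda=\Q\cap(h+1)\overline{\ac}$ be the set of those $\lambda$ for which all these integers are non-negative, and let $J(\lambda)=\{\alpha\in\Delta\cup\{-\tilde\alpha\}:m_\alpha(\lambda)=0\}$.

\begin{proposition}\label{prop:first}
The Shi alcoves are the alcoves $U=u(A_f-\lambda)$ with $\lambda\in\Lambda$, $u\in W$ and $uJ(\lambda)\subseteq\Phi^+$, each occurring once. We have $\Fl(U)=uJ(\lambda)$ and $\mathcal A(U)=u\lambda+(h+1)\Q$.
\end{proposition}

\begin{proof}
Every alcove equals $u(A_f-\lambda)$ for a unique pair $(u,\lambda)\in W\times\Q$. The simplex $A_f-\lambda$ is given by
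\[
\sk{x,\alpha}>1-m_\alpha(\lambda)\qquad\text{for }\alpha\in\Delta\cup\{-\tilde\alpha\}.
\]
So all its floors have level one exactly when $\lambda\in\Lambda$, and then $\Fl(A_f-\lambda)=J(\lambda)$. Now apply Lemma~\ref{lem:floors}. Finally, $\widetilde w\widetilde w_f^{-1}$ is the map $x\mapsto u(x-\lambda)$, which gives $\mathcal A(U)$.
\end{proof}

\begin{proposition}\label{prop:second}
For each antichain $A$ there is a unique dominant Shi alcove $U_A$ with $\min\Up(U_A)=A$, and it satisfies $\Fl(U_A)=A$. The Shi alcoves are the alcoves $wU_A$ with $w\in W$ and $wA\subseteq\Phi^+$, each occurring once. We have $\Theta^{-1}(wU_A)=[w,A]$.
\end{proposition}

\begin{proof}
Let $U$ be a dominant Shi alcove and $\gamma\in\Fl(U)$. A point $x$ in the relative interior of the corresponding facet lies in $\ch$ and satisfies $\sk{x,\gamma}=1$. Thus $\sk{x,\alpha}<1$ for all $\alpha<\gamma$, which proves $\Fl(U)\subseteq\min\Up(U)$.

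Regard both sides as maps from the dominant Shi alcoves to the antichains. The right one is injective, since $\Up(U)$ determines the Shi region of $U$. The left one is surjective, by Lemma~\ref{lem:floors} and the surjectivity of $\Theta^{-1}$. Hence both are bijective. Therefore $\sum_U|\Fl(U)|=\sum_U|\min\Up(U)|$, and all the inclusions are equalities. The remaining claims follow from Lemma~\ref{lem:floors} and $\Fl(wU_A)=wA$.
\end{proof}

\subsection{Lattice paths}
A path is a word in North steps $N$ and East steps $E$. The set $\mathcal L_{a,b}$ contains the paths with $a$ East and $b$ North steps. The set $\mathcal B_\ell$ of \emph{ballot paths} contains the paths of length $\ell$ in which no prefix has more East than North steps. An index $i$ is a \emph{rise} if the step after the $i$-th $N$ is another $N$. A pair $(i,j)$ is a \emph{valley} of a ballot path $\beta$ if, in the word $\beta N$, the step after the $i$-th $E$ is the $j$-th $N$.

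Let $\mu\in\Z^n$ and $k\geq0$. The word $\LS_k^-(\mu)$ is obtained by scanning $\mu$ from right to left, recording $N$ for each entry $-k$ and $E$ for each entry $-k-1$. The word $\RS_k^+(\mu)$ is obtained by scanning $\mu$ from left to right, recording $N$ for each entry $k$ and $E$ for each entry $k+1$.

\section{Types \emph{B}, \emph{C} and \emph{D}}\label{sec:BCD}

From now on $\Phi\subseteq\R^n$ has type $X_n$, where $n\geq2$ if $X\in\{B,C\}$ and $n\geq3$ if $X=D$. Write $[n]=\{1,\dots,n\}$. The simple roots are $\alpha_i=e_{i+1}-e_i$ for $i\in[n-1]$ and the root $\alpha_0$ in the table.
\[
\begin{array}{c|ccccc}
 &\alpha_0&\tilde\alpha&h&\rh_i&\Q\\ \hline
B_n&e_1&e_{n-1}+e_n&2n&i&\{x\in\Z^n:\sum x_i\text{ even}\}\\
C_n&2e_1&2e_n&2n&i-\frac12&\Z^n\\
D_n&e_1+e_2&e_{n-1}+e_n&2n-2&i-1&\{x\in\Z^n:\sum x_i\text{ even}\}
\end{array}
\]
We set $e_{-i}=-e_i$ and $e_0=0$, and likewise $x_{-i}=-x_i$ and $x_0=0$ for $x\in\R^n$. A root $e_a-e_b$ is then positive if and only if $a>b$. A signed permutation $w=[w(1),\dots,w(n)]$ satisfies $w(-i)=-w(i)$ and $w(0)=0$, and acts by $we_i=e_{w(i)}$. Thus $(w^{-1}x)_i=x_{w(i)}$. In types $B$ and $C$ the group $W$ contains all signed permutations, and in type $D$ it contains those with an even number of negative entries.

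Put $s_{\pm1}=[\pm1,2,\dots,n]$. In type $D$ the map $s_{-1}$ exchanges $\alpha_0$ and $\alpha_1$ and fixes the other simple roots. It therefore preserves the root poset, $\ch$ and $A_f$, and normalises $W$.

Finally, fix $p\in\R^n$ with
\[
0<p_1<p_2<\dots<p_n<\tfrac12 .
\]

\section{The zeta map of types \emph{B}, \emph{C} and \emph{D}}\label{sec:zeta}

The definitions in this section are those of \cite{ST18}, written for the three types together.

\subsection{The finite torus}
In types $B$ and $C$ let $\mathcal L=\mathcal L_{n,n}$. In type $D$ let $\mathcal L$ be $\mathcal L_{n-1,n}$, except that an initial East step carries a sign, $E^+$ or $E^-$. For any path put $\epsilon(\pi)=-1$ if $\pi$ contains $E^-$, and $\epsilon(\pi)=1$ otherwise. Let $\pi_i$ count the East steps before the $i$-th North step. A path $\pi\in\mathcal L$ then amounts to a sequence $0\leq\pi_1\leq\dots\leq\pi_n\leq h/2$, together with a sign if $X=D$ and $\pi_1>0$.

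In type $C$ set $\eta=1$ and $\lambda=(\pi_1,\dots,\pi_n)$. In types $B$ and $D$ set $\eta=(-1)^{\pi_1+\dots+\pi_{n-2}}$ and
\[
\lambda=(\epsilon(\pi)\pi_1,\pi_2,\dots,\pi_{n-1},\lambda_n),\qquad
\lambda_n=\begin{cases}2\pi_n-\pi_{n-1}&\text{if }\eta=1,\\ h+1-2\pi_n+\pi_{n-1}&\text{if }\eta=-1.\end{cases}
\]
In these two types $\eta=(-1)^{\lambda_{n-1}+\lambda_n}$.

\begin{definition}
The set $\Ver(X_n)$ of \emph{vertically labelled paths} consists of the pairs $(\pi,v)$, with $\pi\in\mathcal L$ and $v$ a signed permutation, that satisfy the following conditions.
\begin{itemize}
\item For each rise $i$ of $\pi$ we have $v(i)<v(i+1)$.
\item In types $B$ and $C$, if $\pi$ starts with $N$ then $v(1)>0$.
\item In type $D$, if $\pi$ starts with $NN$ then $|v(1)|<v(2)$. Moreover $\prod_i\sgn v(i)=\epsilon(\pi)\eta$ for all $\pi$.
\end{itemize}
Put $\theta=[\epsilon(\pi),2,\dots,n-1,\eta n]$, $u=v\theta$ and $\psi(\pi,v)=u\lambda+(h+1)\Q$.
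\end{definition}

Let $R(\pi)$ consist of the roots $\alpha_i$ for the rises $i$ of $\pi$, together with $\alpha_0$ if $\pi$ starts with $N$ (types $B$, $C$) or with $NN$ (type $D$). The conditions above say precisely that $vR(\pi)\subseteq\Phi^+$ and $u\in W$.

\begin{proposition}\label{prop:vert}
The map $\pi\mapsto\lambda$ is a bijection $\mathcal L\to\Lambda$, and $J(\lambda)=\theta R(\pi)$. Consequently $(\pi,v)\mapsto u(A_f-\lambda)$ is a bijection from $\Ver(X_n)$ to the Shi alcoves.
\end{proposition}

\begin{proof}
In type $C$ the set $\Lambda$ is given by $0\leq\lambda_1\leq\dots\leq\lambda_n\leq n$, so the first claim is clear. In types $B$ and $D$, the inequalities for $\alpha_0,\dots,\alpha_{n-2}$ say that $(\lambda_1,\dots,\lambda_{n-1})$ comes from a sequence $0\leq\pi_1\leq\dots\leq\pi_{n-1}$, with a sign if $X=D$ and $\pi_1>0$. The two remaining integers
\[
m_{\alpha_{n-1}}(\lambda)=\lambda_n-\lambda_{n-1},\qquad m_{-\tilde\alpha}(\lambda)=h+1-\lambda_{n-1}-\lambda_n
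\]
have the odd sum $h+1-2\pi_{n-1}$. The condition $\lambda\in\Q$ says that the even one belongs to the root $\eta e_n-e_{n-1}=\theta\alpha_{n-1}$. Writing it as $2(\pi_n-\pi_{n-1})$ gives the formula for $\lambda_n$, and the odd one is then $h+1-2\pi_n$. Both are non-negative exactly when $\pi_{n-1}\leq\pi_n\leq h/2$. This proves the first claim.

In each type, $m_{\theta\alpha_i}(\lambda)$ is a positive multiple of $\pi_{i+1}-\pi_i$ for $i\in[n-1]$. The number $m_{\theta\alpha_0}(\lambda)$ is $\pi_1$, $2\pi_1$ or $\pi_1+\pi_2$ in type $B$, $C$ or $D$ respectively. The last root of $\Delta\cup\{-\tilde\alpha\}$ gives $h+1-2\pi_n\neq0$. Hence $J(\lambda)=\theta R(\pi)$, that is, $uJ(\lambda)=vR(\pi)$. Proposition~\ref{prop:first} completes the proof.
\end{proof}

\subsection{Non-nesting parking functions}
In types $B$ and $C$ let $\ell=2n$ and $\mathcal B=\mathcal B_\ell$. In type $D$ let $\ell=2n-1$ and let $\mathcal B$ be $\mathcal B_\ell$, except that an East step directly after the $n$-th North step carries a sign. In type $D$, a valley $(i,n)$ is \emph{special} if the path has no signed step.

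Let $c_1>c_2>\cdots$ list the numbers $\pm1,\dots,\pm n$, with $0$ included in type $B$. A \emph{cell} is a pair $(i,j)$ with $1\leq i<j$ and $i+j\leq\ell+1$, drawn in column $i$ and row $j$. The map $(i,j)\mapsto e_{c_i}-e_{c_j}$ identifies the cells with $\Phi^+$. Valleys are cells.

\begin{definition}
For $\beta\in\mathcal B$ let $A_\beta$ consist of the roots $s_{\epsilon(\beta)}(e_{c_i}-e_{c_j})$ for the valleys $(i,j)$ of $\beta$, where a special valley $(i,n)$ contributes both roots $e_{c_i}\pm e_1$. The set $\Diag(X_n)$ of \emph{diagonally labelled paths} consists of the pairs $(\beta,w)\in\mathcal B\times W$ such that
\[
ws_{\epsilon(\beta)}(c_i)>ws_{\epsilon(\beta)}(c_j)
\]
for each valley $(i,j)$, and $w(c_i)>|w(1)|$ for a special valley $(i,n)$.\footnote{For $j>n$ in type $C$ this reads $w(n+1-i)>w(n-j)$. The definition in the arXiv version of \cite{ST18} has the misprint $w(j-n)$; the figures and valley labels there use $w(n-j)$.} Put $\varphi(\beta,w)=[w,A_\beta]$.
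\end{definition}

The inequalities say precisely that $wA_\beta\subseteq\Phi^+$. A cell $(i,j)$ lies \emph{above} $\beta$ if at least $i$ of the first $i+j-1$ steps are East steps. Equivalently, the $i$-th $E$ precedes the $j$-th $N$ in one, and hence every, continuation of $\beta$ that contains both. Put
\[
\Up(\beta)=s_{\epsilon(\beta)}\{e_{c_i}-e_{c_j}:(i,j)\text{ lies above }\beta\}.
\]
In type $D$ the rows $n$ and $n+1$ are exchanged by $s_{-1}$, and all other cells are fixed. These two rows have equally many cells above $\beta$ exactly when $\beta$ has no signed step. In that case $\Up(\beta)$ is invariant under $s_{-1}$.

The next proposition is the classical description of order filters by shifted diagrams, cf.\ \cite{Shi97}.

\begin{proposition}\label{prop:diag}
The map $\beta\mapsto\Up(\beta)$ is a bijection from $\mathcal B$ to the order filters of $\Phi^+$, and $\min\Up(\beta)=A_\beta$. Consequently $(\beta,w)\mapsto wU_{A_\beta}$ is a bijection from $\Diag(X_n)$ to the Shi alcoves.
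\end{proposition}

\begin{proof}
Order the cells in the planar way, so that $(i,j)$ is covered by its neighbours $(i-1,j)$ and $(i,j+1)$. The boundary of a planar filter is a ballot path of length $\ell$. This is a bijection, the filter is the set of cells above the path, and its minimal cells are the valleys. In types $B$ and $C$ the planar order is the root poset, and the first statement follows.

In type $D$ the covering relation $(i,n)<(i,n+1)$ is replaced by the two relations $(i,n-1)<(i,n+1)$ and $(i,n)<(i,n+2)$. A filter meets rows $n$ and $n+1$ in initial segments, and it is a planar filter exactly when the segment in row $n+1$ is at least as long. If the lengths differ, then exactly one of the filter and its image under $s_{-1}$ is planar, and the sign of the path records which. If they agree, then the filter is planar and the path has no sign. This proves bijectivity.

Passing from the planar order to the root poset can only create a new minimal cell of the form $(i,n+1)$. This happens when $(i,n)$ lies in the planar filter while $(i,n-1)$ and $(i+1,n+1)$ do not, that is, when $(i,n)$ is a special valley. So $\min\Up(\beta)=A_\beta$. The last statement follows from Proposition~\ref{prop:second}.
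\end{proof}

\subsection{The area vector}
Define $\nu\in\Z^n$ and an involution $\tau\in W$ as follows. In type $C$ let $\nu=(1,\dots,n)$ and $\tau=[-n,\dots,-1]$. In types $B$ and $D$ let $\nu=\rh$ and $\tau=1$ if $h/2\equiv0,3\pmod4$. Otherwise let $\nu=\rh+e_n$, and let $\tau$ change the sign of $n$ (type $B$) or of both $1$ and $n$ (type $D$).

\begin{definition}
The \emph{area vector} of $\pi\in\mathcal L$ is $\mu=\tau(\lambda-\nu)$.
\end{definition}

The point on which our proof rests is
\[
z=p-\mu .
\]

\begin{lemma}\label{lem:point}
We have $\tau z\in A_f-\lambda$.
\end{lemma}

\begin{proof}
Since $\tau z=\tau p+\nu-\lambda$, we need $\tau p+\nu-\rh\in\ac$. In type $C$ this vector is $(\frac12-p_n,\dots,\frac12-p_1)$. In types $B$ and $D$ it is either $p$ or $(\pm p_1,p_2,\dots,p_{n-1},1-p_n)$, with the minus sign in type $D$. Each of these lies in $\ac$.
\end{proof}

\subsection{The diagonal reading word}
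Let $\varepsilon=(-1)^{\#\{j\,:\,\mu_j>0\}}$ in type $D$, and $\varepsilon=1$ in types $B$ and $C$. Define a signed permutation $\sigma$ by listing, for $k=0,1,2,\dots$ in turn, first $j$ for each entry $\mu_j=-k$ from left to right, and then $-j$ for each entry $\mu_j=k+1$ from right to left.

\begin{definition}
Let $(\pi,v)\in\Ver(X_n)$. In type $C$ put $\bar v(j)=-v(n+1-j)$ for $j\in[n]$. In types $B$ and $D$ put $\bar v(j)=v(j)$, except that
\[
\bar v(n)=(-1)^{1+\mu_{n-1}+\mu_n}v(n),\qquad\text{and in type $D$}\quad
\bar v(1)=\epsilon(\pi)(-1)^{1+\nu_{n-1}+\nu_n}v(1).
\]
The \emph{diagonal reading word} is $d_X(\pi,v)=\bar v\sigma s_\varepsilon$. In other words, the adjusted labels are read in the order and with the signs given by $\sigma$, and the first letter is multiplied by $\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:read}
The vector $y=\sigma^{-1}z$ satisfies $0<y_1<\dots<y_n$, so $s_\varepsilon y\in\ch$. Moreover $d_X(\pi,v)=u\tau\sigma s_\varepsilon\in W$.
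\end{lemma}

\begin{proof}
If $\mu_j=-k$ then $z_j=k+p_j$, and if $\mu_j=k+1$ then $z_{-j}=k+1-p_j$. Since
\[
k<k+p_1<\dots<k+p_n<k+1-p_n<\dots<k+1-p_1<k+1,
\]
the numbers $y_i=z_{\sigma(i)}$ are positive and increasing. As $\sigma$ has one negative entry for each positive entry of $\mu$, we have $\sigma s_\varepsilon\in W$.

It remains to see that $\bar v=v\theta\tau$. This is clear in type $C$. In types $B$ and $D$, the number $\kappa=(-1)^{1+\nu_{n-1}+\nu_n}$ is the sign of $\tau(n)$, and in type $D$ also the sign of $\tau(1)$. Reducing $\mu=\tau(\lambda-\nu)$ modulo $2$ gives $(-1)^{1+\mu_{n-1}+\mu_n}=\eta\kappa$, as required.
\end{proof}

\subsection{The zeta map}

\begin{definition}
For $\pi\in\mathcal L$ with area vector $\mu$ form the finite word
\[
S=\cdots\,\LS_2^-(\mu)\RS_2^+(\mu)\;\LS_1^-(\mu)\RS_1^+(\mu)\;\LS_0^-(\mu)\RS_0^+(\mu),
\]
where in type $B$ an additional $N$ is inserted before $\RS_0^+(\mu)$. The path $\zeta_C(\pi)$ is $S$. The paths $\zeta_B(\pi)$ and $\zeta_D(\pi)$ are $S$ without its last letter, and in type $D$ an East step directly after the $n$-th North step receives the sign $\varepsilon$. For labelled paths put $\zeta_X(\pi,v)=(\zeta_X(\pi),d_X(\pi,v))$.
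\end{definition}

Each entry of $\mu$ contributes two letters to $S$, so $\zeta_X(\pi)$ has length $\ell$. The following lemma is the key step.

\begin{lemma}\label{lem:merge}
The path $\beta=\zeta_X(\pi)$ lies in $\mathcal B$, and $\Up(\beta)=\Up(s_\varepsilon y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:read}, the numbers $y_{c_1}>y_{c_2}>\cdots$ are the numbers $z_j=p_j-\mu_j$ and $-z_j=\mu_j-p_j$, together with $0$ in type $B$. They are distinct modulo $1$. For each such number $t$, write $N$ at the point $t$ of the real line and $E$ at the point $t-1$. Let $M$ be the word obtained by reading these letters from right to left. Its $j$-th $N$ stands at $y_{c_j}$ and its $i$-th $E$ at $y_{c_i}-1$. So $M$ is a ballot path, and
\begin{equation}\label{eq:merge}
\text{the $i$-th $E$ precedes the $j$-th $N$ in $M$}\iff\sk{y,e_{c_i}-e_{c_j}}>1 .
\end{equation}

For an integer $k\geq0$, the positions between $k+\frac12$ and $k-\frac12$ that can carry a letter are
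\[
k+p_n>\dots>k+p_1>k>k-p_1>\dots>k-p_n .
\]
The position $k+p_j$ carries $N$ if $\mu_j=-k$, and $E$ if $\mu_j=-k-1$. The position $k-p_j$ carries $N$ if $\mu_j=k$, and $E$ if $\mu_j=k+1$. The only other letter is the $N$ at $0$ in type $B$. These letters spell $\LS_k^-(\mu)\RS_k^+(\mu)$, with the additional $N$ of type $B$ in the right place. Hence $M$ begins with $S$, and thus with $\beta$. In particular $\beta\in\mathcal B$.

By \eqref{eq:merge} the cells above $\beta$ form the set $\Up(y)$. If $\epsilon(\beta)=\varepsilon$, then $\Up(\beta)=s_\varepsilon\Up(y)=\Up(s_\varepsilon y)$. Otherwise $X=D$ and $\beta$ has no signed step. Then $\Up(\beta)=\Up(y)$ is invariant under $s_{-1}$, and the conclusion is the same.
\end{proof}

\begin{example}
We take a path of type $D_5$ from \cite{ST18}, namely $\pi=E^-EENNNNNE$ with $v=[-5,-4,1,2,3]$. Here $\lambda=(-3,3,3,3,6)$, $\mu=(-3,2,1,0,2)$ and $\varepsilon=-1$. With $p_j=j/11$ we get $11z=(34,-20,-8,4,-17)$. Sorting gives $\sigma=[4,-3,-5,-2,1]$ and $d_D(\pi,v)=[-2,-1,3,4,5]$. Merging gives
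\[
\begin{array}{r|cccccccccc}
11\cdot\text{position}&34&23&20&17&9&8&6&4&-3&-4\\ \hline
\text{letter}&N&E&N&N&E&N&E&N&E&N
\end{array}
\]
and so $\zeta_D(\pi)=NENNENENE^-$. Its valleys give the roots $e_5-e_4$, $e_4-e_2$, $e_3+e_1$ and $e_2-e_1$. These are the minimal roots that exceed $1$ at $s_\varepsilon y=\frac1{11}(-4,8,17,20,34)$.
\end{example}

We can now prove the theorem of Sulzgruber and Thiel.

\begin{theorem}\label{thm:main}
Let $X\in\{B,C,D\}$. Then $\zeta_X$ is a bijection from $\Ver(X_n)$ to $\Diag(X_n)$, the maps $\psi$ and $\varphi$ are bijections, and the diagram \eqref{eq:diagram} commutes.
\end{theorem}

\begin{proof}
Let $(\pi,v)\in\Ver(X_n)$ and $(\beta,w)=\zeta_X(\pi,v)$. By Lemma~\ref{lem:point} the Shi alcove $U=u(A_f-\lambda)$ contains the point $u\tau z$. By Lemma~\ref{lem:read} the alcove $w^{-1}U$ contains $s_\varepsilon y$, so it is a dominant Shi alcove. By Lemma~\ref{lem:merge} its filter is $\Up(\beta)$, whose minimal elements form $A_\beta$. Therefore
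\begin{equation}\label{eq:main}
u(A_f-\lambda)=wU_{A_\beta}.
\end{equation}
By Proposition~\ref{prop:second} this gives $wA_\beta\subseteq\Phi^+$, that is, $(\beta,w)\in\Diag(X_n)$.

Equation \eqref{eq:main} now says that $\zeta_X$ is the bijection of Proposition~\ref{prop:vert} followed by the inverse of the bijection of Proposition~\ref{prop:diag}. Under these two bijections, $\psi$ becomes $\mathcal A$ and $\varphi$ becomes $\Theta^{-1}$, by Propositions~\ref{prop:first} and~\ref{prop:second}. So $\psi$ and $\varphi$ are bijective, and $\varphi\circ\zeta_X=\Theta^{-1}\circ\mathcal A^{-1}\circ\psi=\zeta\circ\psi$.
\end{proof}

The bijections between unlabelled paths in \cite{ST18} follow.

\begin{corollary}
The map $\zeta_X:\mathcal L\to\mathcal B$ is a bijection. In particular $\zeta_B$ and $\zeta_C$ are bijections $\mathcal L_{n,n}\to\mathcal B_{2n}$. After forgetting signs, $\zeta_D$ induces a bijection $\mathcal L_{n-1,n}\to\mathcal B_{2n-1}$.
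\end{corollary}

\begin{proof}
Send $\lambda\in\Lambda$ to the dominant alcove in the $W$-orbit of $A_f-\lambda$. By Proposition~\ref{prop:first} and Lemma~\ref{lem:floors} this is a bijection onto the dominant Shi alcoves. By \eqref{eq:main} the image of $\lambda$ is $U_{A_\beta}$, where $\beta=\zeta_X(\pi)$. Since $\pi\mapsto\lambda$ and $\beta\mapsto U_{A_\beta}$ are bijective, so is $\zeta_X$.

In type $D$, reversing the sign of $\pi$, if it has one, applies $s_{-1}$ to $\lambda$. It therefore applies $s_{-1}$ to $A_f-\lambda$, to the dominant alcove in its orbit, and to $\Up(\beta)$. So $\zeta_D$ commutes with reversing signs, and descends to a bijection between unsigned paths.
\end{proof}

Finally, comparing the floors on the two sides of \eqref{eq:main} gives the following.

\begin{corollary}
If $\zeta_X(\pi,v)=(\beta,w)$, then $vR(\pi)=wA_\beta$.
\end{corollary}

A rise with labels $(a,b)$ contributes the root $e_b-e_a=e_{-a}-e_{-b}$ on the left, and so corresponds to a valley with labels $(b,a)$ or $(-a,-b)$. This is the matching of rises and valleys on which the proof in \cite{ST18} is built.

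\section{Open problems}\label{sec:end}

Sulzgruber and Thiel ask for path descriptions of the zeta map at the Fu\ss--Catalan level, and for bounce paths that invert $\zeta_B$ and $\zeta_D$. We do not settle either question here. For the first, the proof of Lemma~\ref{lem:merge} suggests merging the numbers $\pm z_j$ with several of their integer translates. For the second, the task is to recover $\mu$ from the relative order of the numbers $\pm z_j$ and $\pm z_j-1$, with the last letter of $S$ withheld.

\end{document}
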